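\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}_3}
\newcommand{\cE}{c_{EHZ}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title[Viterbo's inequality and three side directions]{Viterbo's inequality for
polygons with three side directions and the systolic ratio of Lagrangian
products in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Viterbo's inequality for the EHZ-capacity of the Lagrangian products
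(any convex body in $\R^2$)$\times$(any convex polygon with at most three side
directions). This extends Rudolf's theorem on trapezoids, and the theorem of
Balitskiy, Mitrofanov and Polyanskii on the affinely regular hexagon, to all
hexagons with parallel opposite sides, in particular to all centrally symmetric
ones. We determine the polygons of this class for which equality occurs. As a
consequence, every Lagrangian product of two planar convex bodies has systolic
ratio at most $4/3$, which improves the known bound $\sqrt2$, and the ratio is
less than $1.121$ if one factor is centrally symmetric. We also extend the
trapezoid theorem to frusta of simplices in all dimensions.
\end{abstract}

\maketitle

\section{Introduction and main results}

In \cite{Vit}, Viterbo conjectured that no convex body in $\R^{2n}$ has larger
symplectic capacity than the ball of the same volume. For the
Ekeland--Hofer--Zehnder capacity $\cE(C)$, which is the least action of a
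generalized closed characteristic on $\partial C$, this is the inequality
\begin{equation}\label{eq:viterbo}
\vol(C)\geq \frac{\cE(C)^n}{n!}.
\end{equation}
We call \eqref{eq:viterbo} \emph{Viterbo's inequality}.

We begin with what is known about it. The inequality holds up to a factor
$\mathrm{const}^n$ \cite{AMO}, it holds near the ball \cite{ABHS,AB}, and it
holds for bodies in $\R^4$ invariant under the quaternion group \cite{CT}. For
the product of a centrally symmetric body and its polar it is Mahler's
inequality \cite{AKO}. In general, however, it fails: Haim-Kislev and Ostrover
\cite{HKO} showed that a Lagrangian product of two regular pentagons violates
it.

Two problems therefore arise for Lagrangian products
$K\times T\subset\R^2(x)\times\R^2(y)$ of convex bodies. In terms of the
\emph{systolic ratio}
\[
\sys(K\times T)=\frac{\cE(K\times T)^2}{2\vol(K)\vol(T)},
\]
the first is to find the bodies $T$ with $\sys(K\times T)\leq1$ for all $K$. The
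second is to find the supremum $\kappa$ of $\sys(K\times T)$ over all $K$ and
$T$; see \cite[Question 1.3]{BMP}. Balitskiy \cite{Bal} proved
\eqref{eq:viterbo} in all dimensions when one factor is a simplex or a
parallelotope. Rudolf \cite[Theorem 1.1]{Rud} proved it when one factor is a
trapezoid. The strongest result we are aware of is due to Balitskiy, Mitrofanov
and Polyanskii \cite[Theorem 1.2]{BMP}, who proved it when one factor is a
quadrilateral or an affinely regular hexagon, and deduced that $\kappa<\sqrt2$.
The pentagons of \cite{HKO} give $\kappa\geq(3+\sqrt5)/5\approx1.047$.

Let $\PP$ be the class of convex polygons whose sides are parallel to at most
three lines. It consists of the triangles, the trapezoids (including
parallelograms), the pentagons with two pairs of parallel sides, and the
hexagons with three pairs of parallel sides. Our first main result is the
following.

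\begin{theorem}\label{thm:main}
Let $Q\in\PP$. Then, for every convex body $K\subset\R^2$,
\begin{equation}\label{eq:main}
\vol(K\times Q)\geq\frac{\cE(K\times Q)^2}{2}.
\end{equation}
\end{theorem}

Up to affine maps, $\PP$ is a three-parameter family. The trapezoids of
\cite{Rud} form a curve in it, and the hexagon of \cite{BMP} is a single point.
The centrally symmetric hexagons form a two-parameter subfamily, so
\eqref{eq:main} holds for every convex polygon that tiles the plane by
translations. By \cite{HKO}, Theorem \ref{thm:main} is false for five side
directions. We do not settle the case of four directions; in particular, we do
not reprove the theorem of \cite{BMP} on general quadrilaterals.

Our second main result says when \eqref{eq:main} is sharp.

\begin{theorem}\label{thm:sharp}
Let $Q\in\PP$. There is a convex body $K$ for which \eqref{eq:main} is an
equality if and only if $Q$ is a triangle, a trapezoid or a centrally symmetric
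hexagon.
\end{theorem}

The examples needed for the ``if'' part are those of \cite[Theorem 1.2]{Rud}.

Our third main result concerns arbitrary planar factors. As in \cite{BMP}, it
is obtained by enclosing one factor in a polygon for which Viterbo's inequality
is known. We write $\delta(T)$ for the density of the densest lattice packing
of $T$.

\begin{theorem}\label{thm:kappa}
Let $K,T\subset\R^2$ be convex bodies.
\begin{itemize}
\item[(i)] We have $\sys(K\times T)\leq\frac43$. Hence $\kappa\leq\frac43$.
\item[(ii)] If $T$ is centrally symmetric, then
$\sys(K\times T)\leq 1/\delta(T)<1.121$.
\end{itemize}
\end{theorem}

No symmetry of $K$ is assumed in (ii). The number $1.121$ comes from Tammela's
bound $\delta(T)\geq0.8926$ \cite{Tam}. The proof of Reinhardt's conjecture in
the recent preprint \cite{Xue} replaces it by
$(2\sqrt2-1)/(8-4\sqrt2-\ln2)<1.109$. We do not claim that these constants are
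optimal, and the value of $\kappa$ remains open.

The trapezoid theorem also extends to higher dimensions. A \emph{frustum} in
$\R^n$ is the part of an $n$-simplex between one of its facets and a parallel
hyperplane that meets its interior. The frusta in $\R^2$ are the trapezoids
other than parallelograms.

\begin{theorem}\label{thm:frustum}
Let $n\geq2$ and let $F\subset\R^n$ be a frustum. Then \eqref{eq:viterbo} holds
for $K\times F$, where $K$ is any convex body in $\R^n$.
\end{theorem}

These results have consequences for Minkowski billiards and worm problems. Let
$h_T$ be the support function of $T$. The $\ell_T$-length of a closed polygonal
curve $q=(q_1,\dots,q_m)$ is $\ell_T(q)=\sum_jh_T(q_{j+1}-q_j)$; it does not
change when $T$ is translated. For the definition of $(K,T)$-Minkowski billiard
trajectories see \cite[Section 1]{Rud}.

\begin{corollary}\label{cor:billiard}
Let $K,T\subset\R^2$ be convex bodies and let $\gamma=\frac43$. If $T$ is
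centrally symmetric we may take $\gamma=1/\delta(T)$ instead, and if $T\in\PP$
we may take $\gamma=1$.
\begin{itemize}
\item[(i)] There is a closed $(K,T)$-Minkowski billiard trajectory $q$ with at
most three bouncing points and $\ell_T(q)^2\leq2\gamma\vol(K)\vol(T)$.
\item[(ii)] If $K$ contains a translate of every closed curve of
$\ell_T$-length $1$, then $\vol(K)\geq 1/(2\gamma\vol(T))$.
\end{itemize}
For every centrally symmetric hexagon $T$, both bounds are sharp with
$\gamma=1$.
\end{corollary}

Table \ref{table} collects the planar results.

\begin{table}[h]
\caption{Upper bounds for $\sys(K\times T)$ over all convex bodies $K$.}
\label{table}
\small
\begin{tabular}{l||c|c|c}
$T$ & bound & attained? & reference\\ \hline\hline
triangle, trapezoid & $1$ & yes & \cite{Bal,Rud}\\
quadrilateral, affinely regular hexagon & $1$ & yes & \cite{BMP}\\ \hline
centrally symmetric hexagon & $1$ & yes & Thms.\ \ref{thm:main}, \ref{thm:sharp}\\
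any other hexagon or pentagon in $\PP$ & $1$ & no & Thms.\ \ref{thm:main}, \ref{thm:sharp}\\
centrally symmetric body & $1/\delta(T)$ & ? & Thm.\ \ref{thm:kappa}\\
convex body & $4/3$ & ? & Thm.\ \ref{thm:kappa}
\end{tabular}
\end{table}

The paper is organized as follows. Section \ref{sec:prelim} contains
preliminaries. In Section \ref{sec:reduction} we reduce Theorems
\ref{thm:main} and \ref{thm:sharp} to a lower bound for the area of a convex
body containing translates of two opposite triangles and three segments. This
way of translating Viterbo's inequality into a covering problem is taken from
\cite{Bal,Rud,BMP}. The lower bound is proved in two cases. The pentagon-case
(Section \ref{sec:pentagon}) refines Balitskiy's lattice covering argument. The
hexagon-case (Section \ref{sec:hexagon}) contains the main new step: we use
Helly's theorem to choose the relative position of the two triangles, so that a
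single mixed area gives the sharp bound. Theorem \ref{thm:kappa}, Theorem
\ref{thm:frustum} and Corollary \ref{cor:billiard} are proved in Sections
\ref{sec:general}, \ref{sec:frustum} and \ref{sec:corollary}.

\section{Preliminaries}\label{sec:prelim}

A convex body is a compact convex set with nonempty interior. We say that a set
\emph{fits} in $K$ if one of its translates is contained in $K$. We use the
billiard characterization of the capacity. It goes back to \cite{AO,BB,ABKP}
and is proved without smoothness assumptions in \cite[Theorem 1.1]{Rud2}.

\begin{theorem}\label{thm:billiard}
Let $K,T\subset\R^n$ be convex bodies. Then $\cE(K\times T)=\cE(T\times K)$ is
the least $\ell_T$-length of a closed polygonal curve with at most $n+1$
vertices that does not fit in $\interior K$. It is also the least
$\ell_T$-length of a closed $(K,T)$-Minkowski billiard trajectory with at most
$n+1$ bouncing points.
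\end{theorem}

In particular, $\cE(K\times T)$ is monotone and $1$-homogeneous in each factor.
When proving \eqref{eq:viterbo} we may therefore scale $K$ so that
$\cE(K\times T)=1$. By compactness we then have:
\begin{equation}\label{eq:fits}
\text{every closed polygonal curve $q$ with $\leq n+1$ vertices and
$\ell_T(q)\leq1$ fits in $K$.}
\end{equation}

We write $V(\cdot,\cdot)$ for the mixed area in $\R^2$; see \cite{Sch}. It is
monotone and Minkowski additive in each argument, $V(K,K)=\vol(K)$, and
\begin{equation}\label{eq:mixed}
V(K,[0,d])=\tfrac12\max_{y,z\in K}\det(y-z,d).
\end{equation}

The next lemma is the idea behind Balitskiy's theorem on simplices
\cite[Theorem 5.1]{Bal}. We include a proof for completeness.

\begin{lemma}\label{lem:cover}
Let $e_1,\dots,e_n$ be a basis of a lattice $\Lambda\subset\R^n$. Suppose that,
for every permutation $\pi$, the simplex
\[
\conv\{0,\ e_{\pi(1)},\ e_{\pi(1)}+e_{\pi(2)},\ \dots,\ e_1+\dots+e_n\}
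\]
fits in the convex body $K$. Then $K+\Lambda=\R^n$.
\end{lemma}

\begin{proof}
The $\Lambda$-translates of these simplices triangulate $\R^n$. For every face
$\tau$ of the triangulation choose $t_\tau$ with $\tau+t_\tau\subset K$, in
such a way that $t_{\tau+\lambda}=t_\tau-\lambda$ for $\lambda\in\Lambda$. Let
$\Phi\colon\R^n\to\R^n$ send the barycentre of $\tau$ to $t_\tau$ and be affine
on each simplex of the barycentric subdivision. The map $x\mapsto\Phi(x)+x$ is
continuous and periodic, hence bounded, so $\Phi$ is onto by Brouwer's fixed
point theorem. A simplex of the subdivision corresponds to a chain of faces
$\tau$ with a common vertex $\lambda\in\Lambda$. All the corresponding points
$t_\tau$ lie in the convex set $K-\lambda$, so $\Phi$ maps this simplex into
$K-\lambda$.
\end{proof}

Finally, we need an observation familiar from the proof of the Rogers--Shephard
inequality \cite{RS}. If $0\leq b<1$ and $K\subset\R^n$ contains $z$ and
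$z+e/(1-b)$, then convexity gives
\begin{equation}\label{eq:overlap}
(1-b)z+bK\subset K\cap(K-e),\qquad\text{so}\qquad
\vol\bigl(K\cap(K\pm e)\bigr)\geq b^n\vol(K).
\end{equation}

\section{Reduction to a covering problem}\label{sec:reduction}

In Sections \ref{sec:reduction}--\ref{sec:hexagon}, the vectors
$e_1,e_2,e_3\in\R^2$ satisfy
\begin{equation}\label{eq:frame}
e_1+e_2+e_3=0,\qquad|\det(e_1,e_2)|=1,
\end{equation}
and $\Delta=\conv\{0,e_1,e_1+e_2\}$. A cyclic relabelling of the $e_i$ only
translates $\Delta$. The letters $i,j,k$ denote the indices $1,2,3$ in any
order.

\begin{lemma}\label{lem:normalform}
Let $Q\in\PP$. There are vectors \eqref{eq:frame} and numbers $s>0$ and
$b_1,b_2,b_3\in[0,s)$ with $\sum_ib_i\leq s$ such that
\[
\sum_ih_Q(e_i)=s,\qquad h_Q(e_i)+h_Q(-e_i)=s-b_i,\qquad
2\vol(Q)=s^2-\sum_ib_i^2.
\]
If $\sum_ib_i=s$, then $Q$ is centrally symmetric. If $\sum_ib_i<s$, then $Q$
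has $3+\#\{i:b_i>0\}$ sides.
\end{lemma}

\begin{proposition}\label{prop:core}
Let $b_1,b_2,b_3\in[0,1)$ satisfy $b_1+b_2+b_3\leq1$, and put
\[
A=\frac1{1-b_1^2-b_2^2-b_3^2}.
\]
Let $K\subset\R^2$ be a convex body such that
\begin{itemize}
\item[(K1)] $\Delta$ and $-\Delta$ fit in $K$;
\item[(K2)] $\lambda\Delta$ does not fit in $K$ for any $\lambda>1$;
\item[(K3)] the segment $[0,e_i/(1-b_i)]$ fits in $K$ for $i=1,2,3$.
\end{itemize}
Then $\vol(K)\geq A$. If $\vol(K)=A$, while $b_1+b_2+b_3<1$ and at least two of
the $b_i$ are positive, then $K$ is a triangle.
\end{proposition}

Proposition \ref{prop:core} is proved in the next two sections. Here we prove
the lemma and deduce Theorems \ref{thm:main} and \ref{thm:sharp}.

\begin{proof}[Proof of Lemma \ref{lem:normalform}]
Choose three distinct lines through the origin that contain all side normals of
$Q$, and vectors \eqref{eq:frame} spanning them. Let $s=\sum_ih_Q(e_i)$ and
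$s'=\sum_ih_Q(-e_i)$. Replacing every $e_i$ by $-e_i$ if necessary, we may
assume $s\leq s'$. Define $b_i$ by $h_Q(e_i)+h_Q(-e_i)=s-b_i$. Then $b_i<s$ and
$\sum_ib_i=2s-s'\leq s$. The affine functions
$\xi_i(p)=h_Q(e_i)-\langle e_i,p\rangle$ have sum $s$, and
\[
Q=\{p:0\leq\xi_i(p)\leq s-b_i\text{ for }i=1,2,3\}.
\]
The value $s-b_i$ is attained by $\xi_i$ on $Q$, so $b_i\geq0$. Thus $Q$ is the
triangle $\{\xi_1,\xi_2,\xi_3\geq0\}$, of area $s^2/2$, with three corners of
areas $b_i^2/2$ removed. The corners are disjoint because $b_i+b_j\leq s$. If
$\sum_ib_i=s$, then $\xi_i\mapsto s-b_i-\xi_i$ is a point reflection preserving
$Q$. If $\sum_ib_i<s$, then each side of the triangle contains a side of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume $\cE(K\times Q)=1$ and use the notation of Lemma \ref{lem:normalform}.
The two closed curves with edges $e_1/s,e_2/s,e_3/s$, taken in the two cyclic
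orders, have $\ell_Q$-length $1$. So does the segment $[0,e_i/(s-b_i)]$
traversed back and forth. By \eqref{eq:fits}, the triangles $\pm\Delta/s$ and
these three segments fit in $K$.

Let $t\in[0,s)$ be the largest number such that both triangles
$\pm\Delta/(s-t)$ fit in $K$. For $0\leq\theta<s$ put
$b_i(\theta)=\max(b_i-\theta,0)$. Then
\begin{equation}\label{eq:sumb}
\sum_ib_i(\theta)\leq s-\theta,
\end{equation}
and the inequality is strict if $\sum_ib_i<s$. Indeed, the left side is either
$0$ or at most $\sum_ib_i-\theta$. Moreover,
\[
s-t-b_i(t)=\min(s-b_i,\ s-t)>0.
\]
Hence the segment $[0,e_i/(s-t-b_i(t))]$ fits in $K$: it is either one of the
segments above or a translate of a side of $\Delta/(s-t)$.

By the maximality of $t$, one of the two bodies $\pm(s-t)K$ satisfies
(K1)--(K3) with the parameters $b_i(t)/(s-t)$. Proposition \ref{prop:core}
gives
\[
\vol(K)\geq\frac1{g(t)},\qquad\text{where}\quad
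g(\theta)=(s-\theta)^2-\sum_ib_i(\theta)^2.
\]
By \eqref{eq:sumb}, $g'(\theta)=-2\bigl(s-\theta-\sum_ib_i(\theta)\bigr)\leq0$.
Thus $g(t)\leq g(0)=2\vol(Q)$, which proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By \cite[Theorem 1.2]{Rud}, every triangle and every trapezoid is a factor of
an equality case. Part (i) of that theorem says the following. For a triangle
$K$, the product $K\times T$ is an equality case if and only if $T$ is, up to
scaling and translation, a convex hull of least area of $JK$ and a translate of
$-JK$. Here $J$ is the rotation by a right angle, and the least area is
$2\vol(K)$. Every such $T$ is centrally symmetric. Conversely, every centrally
symmetric hexagon arises in this way, because it is the convex hull of the two
opposite triangles spanned by its alternate vertices and has twice their area.
This proves the ``if'' part.

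Now let $Q\in\PP$ have at least five sides and not be centrally symmetric, and
suppose that $K$ gives equality. By Lemma \ref{lem:normalform},
$\sum_ib_i<s$ and at least two of the $b_i$ are positive. In the preceding
proof $g$ is then strictly decreasing, so $t=0$. Hence equality holds in
Proposition \ref{prop:core} for the parameters $b_i/s$, and $K$ is a triangle.
By the result just quoted, $Q$ is centrally symmetric, a contradiction.
\end{proof}

\section{The pentagon-case}\label{sec:pentagon}

In this section we prove Proposition \ref{prop:core} when one of the $b_i$
vanishes. After a cyclic relabelling, $b_3=0$. We need two lemmata.

\begin{lemma}\label{lem:twooverlaps}
If $K$ satisfies \textup{(K1)} and \textup{(K2)}, then
\[
\vol(K)\geq1+\vol\bigl(K\cap(K+e_1)\bigr)+\vol\bigl(K\cap(K-e_2)\bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:tent}
Let $0<b<1$ and $e\neq0$. Suppose that the convex body $K\subset\R^2$ contains
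the segment $S=[z,z+e/(1-b)]$ and that $\vol(K\cap(K-e))=b^2\vol(K)$. Then $K$
is a triangle, or a quadrilateral with diagonal $S$.
\end{lemma}

Lemma \ref{lem:twooverlaps}, (K3) and \eqref{eq:overlap} give
$\vol(K)\geq1+(b_1^2+b_2^2)\vol(K)$, that is, $\vol(K)\geq A$. Suppose that
equality holds, with $b_1,b_2>0$ and $b_1+b_2<1$. Then Lemma \ref{lem:tent}
applies to both $e_1$ and $e_2$. If $K$ were not a triangle, it would be a
quadrilateral with diagonals $e_1/(1-b_1)$ and $e_2/(1-b_2)$. This would give
\[
\frac1{\vol(K)}=2(1-b_1)(1-b_2)=\frac1A+(1-b_1-b_2)^2>\frac1A,
\]
a contradiction. It remains to prove the two lemmata.

\begin{proof}[Proof of Lemma \ref{lem:twooverlaps}]
Let $U_1=K\cap(K+e_1)$ and $U_2=K\cap(K-e_2)$. Their intersection is the convex
set $\{x:x-e_1+\Delta\subset K\}$. It has empty interior by (K2), so it has
area zero.

By (K1) and Lemma \ref{lem:cover}, every coset of $\Lambda=\Z e_1+\Z e_2$ meets
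$K$, necessarily in a finite set. In this set choose a point $x$ minimizing a
linear functional $\varphi$ with $\varphi(e_1)>0>\varphi(e_2)$. Then
$x-e_1\notin K$ and $x+e_2\notin K$. Thus $K\setminus(U_1\cup U_2)$ meets every
coset of $\Lambda$, and so has area at least $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tent}]
The inclusion in \eqref{eq:overlap} must be an equality:
$K\cap(K-e)=(1-b)z+bK$. Let $f(y)$, $y\in[y_-,y_+]$, be the length, in
multiples of $e$, of the chord of $K$ parallel to $e$ at signed distance $y$
from $z$. Comparing the chords of the two equal sets gives
\[
f(by)-1=bf(y)\qquad\text{for all }y\in[y_-,y_+].
\]
Hence $f(0)=1/(1-b)$, so $S$ is a whole chord, and
$f(by)=bf(y)+(1-b)f(0)$. As $f$ is concave, it is affine on $[y_-,0]$ and on
$[0,y_+]$.

If $y_+>0$, then $f<1$ on $(by_+,y_+]$, because $K\cap(K-e)$ has no points
there. By continuity $f(by_+)\leq1$, and so $f(y_+)=0$. Likewise $f(y_-)=0$ if
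$y_-<0$. Finally, $f$ is the difference of a concave and a convex function
describing the boundary of $K$, and both are affine wherever $f$ is. Therefore
$K$ is the union of at most two triangles with common base $S$.
\end{proof}

\section{The hexagon-case}\label{sec:hexagon}

We now prove Proposition \ref{prop:core} when $b_1,b_2,b_3>0$. Translate $K$ so
that $\Delta\subset K$. Let $v_i$ be the vertex of $\Delta$ opposite to the
side $e_i$, so that
\[
e_1=v_3-v_2,\qquad e_2=v_1-v_3,\qquad e_3=v_2-v_1.
\]
Let $x_1,x_2,x_3$ be the barycentric coordinates with respect to
$v_1,v_2,v_3$, regarded as affine functions on $\R^2$. By \eqref{eq:frame},
$|\det(e_i,y-z)|=|x_i(y)-x_i(z)|$.

We parametrize the translates of $-\Delta$ by points $o\in\R^2$. Put
\[
w_i(o)=v_j+v_k-o,\qquad u_i(o)=1-x_i(o).
\]
The triangle with vertices $w_1(o),w_2(o),w_3(o)$ runs through all translates
of $-\Delta$, and
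\begin{equation}\label{eq:coords}
u_1+u_2+u_3=2,\qquad x_i(w_j)=x_i(w_k)=u_i,\qquad x_i(w_i)=u_i-1.
\end{equation}
For $a\geq0$ consider the closed convex sets
\[
Z_i=\{o:w_i(o)\in K\},\qquad I_i(a)=\{o:u_i(o)\geq2ab_i(1-b_i)\}.
\]
Let $f_i(y)$ be the length, in multiples of $e_i$, of the chord
$K\cap\{x_i=y\}$, and let $W_i=\max\{y:f_i(y)\geq1\}$. The segment
$[w_j(o),w_k(o)]$ runs through all translates of $[v_j,v_k]$, so
\begin{equation}\label{eq:W}
W_i=\max\{u_i(o):o\in Z_j\cap Z_k\}\geq0.
\end{equation}
Finally, define
\[
a=\min\left\{A,\ \frac{W_1}{2b_1(1-b_1)},\ \frac{W_2}{2b_2(1-b_2)},\
\frac{W_3}{2b_3(1-b_3)}\right\},
\qquad S(o)=\frac12\sum_i\frac{u_i(o)}{1-b_i}.
\]

The proof consists of the following five lemmata. The first records what (K2)
says about $\partial K$. The second shows that $K$ must extend a definite
distance beyond each side of $\Delta$.

\begin{lemma}\label{lem:support}
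There is a basis $L_1,L_2,L_3$ of the space of affine functions on $\R^2$ such
that $L_i\geq0$ on $K$, $L_i(v_i)=0$ and $L_1+L_2+L_3=1$. Moreover:
\begin{itemize}
\item[(i)] $f_i(y)\leq1$ for $y\leq0$;
\item[(ii)] if $o\in Z_j\cap Z_k$ and $u_j(o),u_k(o)\geq0$, then $u_i(o)\leq1$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:cap}
The set $Z_i\cap I_j(A)\cap I_k(A)$ is not empty.
\end{lemma}

\begin{lemma}\label{lem:helly}
There is a point $o\in\Delta$ that lies in $Z_i\cap I_i(a)$ for $i=1,2,3$.
\end{lemma}

\begin{lemma}\label{lem:area}
For every point $o$ as in Lemma \ref{lem:helly},
\[
\vol(K)\geq S(o)\geq1+a\sum_ib_i^2.
\]
The second inequality is strict if $\sum_ib_i<1$.
\end{lemma}

\begin{lemma}\label{lem:aA}
We have $a=A$.
\end{lemma}

Since $1+A\sum_ib_i^2=A$, the last two lemmata give $\vol(K)\geq A$, with
strict inequality if $\sum_ib_i<1$. This completes the proof of Proposition
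\ref{prop:core}, once the lemmata are proved. We will repeatedly use the
following consequence of (K3): if an affine function $M$ takes values in
$[0,C]$ on $K$, then
\begin{equation}\label{eq:osc}
|M(v_j)-M(v_k)|\leq(1-b_i)C.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:support}]
By (K2), $\Delta$ does not fit in $\interior K$. In other words, the open
convex set $\prod_i(\interior K-v_i)\subset(\R^2)^3$ misses the diagonal. By
the separation theorem there are linear functionals $\varphi_i$, not all zero,
with $\sum_i\varphi_i=0$ and $\sum_i\varphi_i(y_i-v_i)\geq0$ for all
$y_1,y_2,y_3\in K$. Taking $y_j=v_j$ and $y_k=v_k$ shows that
$L_i=\varphi_i(\,\cdot-v_i)$ is nonnegative on $K$. The sum of the $L_i$ is
constant, and it is positive on $\interior K$. We normalize it to be $1$. Then
$0\leq L_i\leq1$ on $K$, and \eqref{eq:osc} gives
\[
L_i(v_j)=1-L_k(v_j)=1-\bigl(L_k(v_j)-L_k(v_k)\bigr)\geq b_i>0.
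\]
The $3\times3$ matrix of the values of $L_1,L_2,L_3$ at $v_1,v_2,v_3$ thus has
zero diagonal and positive entries elsewhere. Its determinant is positive, so
the $L_i$ form a basis.

By symmetry it suffices to prove (i) and (ii) for $i=1$.

(i) Let $p$ and $q=p+\lambda e_1$ be points of $K$ with $x_1=y\leq0$. We have
$L_2=L_2(v_1)x_1+L_2(v_3)x_3$ and $0<L_2(v_3)\leq1$. Hence $L_2(p)\geq0$
implies $x_3(p)\geq-yL_2(v_1)$. Similarly $x_2(q)\geq-yL_3(v_1)$. Therefore
\[
1-y=x_2(p)+x_3(p)=\lambda+x_2(q)+x_3(p)\geq
\lambda-y\bigl(L_2(v_1)+L_3(v_1)\bigr)=\lambda-y,
\]
and $\lambda\leq1$.

(ii) Put $\alpha=L_1(v_2)$ and $\alpha'=L_1(v_3)$. By \eqref{eq:coords}, the
inequalities $L_1(w_2)\geq0$ and $L_1(w_3)\geq0$ together say that
$\alpha u_2+\alpha'u_3\geq\max(\alpha,\alpha')$. As $u_2,u_3\geq0$ and
$\alpha,\alpha'>0$, this gives $u_2+u_3\geq1$, that is, $u_1\leq1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cap}]
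We may take $i=1$. Put
\[
\beta_1=1-b_2-b_3\geq b_1,\quad\beta_2=b_2,\quad\beta_3=b_3,\qquad
\sigma=\beta_1\beta_2+\beta_2\beta_3+\beta_3\beta_1.
\]
Then $0<2\sigma=1-\beta_1^2-\beta_2^2-\beta_3^2\leq1/A$. Let $o$ be the point
with barycentric coordinates
$(\beta_2\beta_3,\beta_3\beta_1,\beta_1\beta_2)/\sigma$. For $m=2,3$ we have
\[
u_m(o)=\frac{b_m(1-b_m)}{\sigma}\geq2Ab_m(1-b_m),
\]
so $o\in I_2(A)\cap I_3(A)$.

It remains to show that $w_1=w_1(o)$ lies in $K$. Let $M$ be any affine
function that is nonnegative on $K$, and write $M_m=M(v_m)$. It suffices to
prove $M(w_1)\geq0$. By \eqref{eq:coords},
\begin{equation}\label{eq:Mw}
\sigma M(w_1)=-b_2b_3M_1+b_2(1-b_2)M_2+b_3(1-b_3)M_3.
\end{equation}
Expand $M=\sum_m\mu_mL_m$, and put $C=\max_m\mu_m$ and $\lambda_m=C-\mu_m$.
Then
\[
M+\lambda_1L_1+\lambda_2L_2+\lambda_3L_3=C,
\]
all $\lambda_m$ are nonnegative, and at least one of them is zero. Each of the
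four terms on the left takes values in $[0,C]$ on $K$, so \eqref{eq:osc}
applies to each of them.

\emph{Case $\lambda_2=0$.} Applying \eqref{eq:osc} to $\lambda_1L_1$ and to $M$
gives
\[
M_3=C-\lambda_1L_1(v_3)\geq b_2C,\qquad M_1\leq M_2+(1-b_3)C.
\]
When we insert these bounds in \eqref{eq:Mw}, the terms containing $C$ cancel,
and we get $\sigma M(w_1)\geq b_2(1-b_2-b_3)M_2\geq0$.

\emph{Case $\lambda_3=0$.} This is the previous case with the indices $2$ and
$3$ exchanged.

\emph{Case $\lambda_1=0$.} By the same symmetry we may assume
$\lambda_2\geq\lambda_3$. Then
\[
M_1=C-\lambda_2L_2(v_1)-\lambda_3L_3(v_1)\leq C-\lambda_3
\leq C-\lambda_3L_3(v_2)=M_2,
\]
and \eqref{eq:Mw} gives
$\sigma M(w_1)\geq b_2(1-b_2-b_3)M_2+b_3(1-b_3)M_3\geq0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:helly}]
Write $I_i=I_i(a)$. Since $(1-b_i)^2\geq(b_j+b_k)^2\geq b_j^2+b_k^2$, we have
\begin{equation}\label{eq:leq1}
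2Ab_i(1-b_i)\leq1\qquad(i=1,2,3).
\end{equation}
We check that any three of the six convex sets $Z_1,Z_2,Z_3,I_1,I_2,I_3$ have a
common point.
\begin{itemize}
\item $Z_1\cap Z_2\cap Z_3\neq\emptyset$, because $-\Delta$ fits in $K$.
\item $I_1\cap I_2\cap I_3\neq\emptyset$, because $\sum_iu_i=2$ and
\begin{equation}\label{eq:room}
\sum_i2ab_i(1-b_i)\leq2\,\frac{\sum_ib_i-\sum_ib_i^2}{1-\sum_ib_i^2}\leq2.
\end{equation}
\item $Z_j\cap Z_k\cap I_i\neq\emptyset$, by \eqref{eq:W} and the definition of
$a$.
\item $Z_i\cap I_j\cap I_k\neq\emptyset$, by Lemma \ref{lem:cap} and $a\leq A$.
\item The remaining triples have the form $\{Z_j,Z_k,I_j\}$ or
$\{Z_j,I_j,I_k\}$. They have the common point $o=v_i$. Indeed, $w_j(v_i)=v_k$
and $w_k(v_i)=v_j$ lie in $K$, and $u_j(v_i)=u_k(v_i)=1$, so \eqref{eq:leq1}
applies.
\end{itemize}
By Helly's theorem, all six sets have a common point $o$. All $u_i(o)$ are
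nonnegative, so they are at most $1$ by Lemma \ref{lem:support}(ii). This means
that $o\in\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:area}]
Put $d_i=v_i-o$ and
\[
H=o+[0,d_1]+[0,d_2]+[0,d_3].
\]
The set $H$ is the convex hull of the eight points $o$, $o+d_i=v_i$,
$o+d_j+d_k=w_i$ and $o+d_1+d_2+d_3=\sum_ix_i(o)w_i$. Since $o\in\Delta$, it is
already the convex hull of the six points $v_i,w_i$.

For a convex body $K'$ put $m_i(K')=\max_{y,z\in K'}\det(y-z,d_i)$. If $K'$
contains the six points $v_i,w_i$, then \eqref{eq:mixed} gives
\begin{equation}\label{eq:KH}
\vol(K')\geq V(K',H)=\tfrac12\bigl(m_1(K')+m_2(K')+m_3(K')\bigr).
\end{equation}
We have $|\det(e_i,d_i)|=u_i(o)$, so (K3) gives
\begin{equation}\label{eq:mi}
m_i(K)\geq\frac{u_i(o)}{1-b_i}.
\end{equation}
Taking $K'=K$ in \eqref{eq:KH}, we obtain $\vol(K)\geq S(o)$. Next, since
$\sum_iu_i=2$ and $o\in I_i(a)$,
\[
S(o)=1+\frac12\sum_i\frac{b_i}{1-b_i}\,u_i(o)\geq1+a\sum_ib_i^2.
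\]
If $\sum_ib_i<1$, then the last inequality in \eqref{eq:room} is strict. So
$u_i(o)>2ab_i(1-b_i)$ for some $i$, and the inequality above is strict as well.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:aA}]
Suppose that $a<A$. After a cyclic relabelling, $W:=W_1=2ab_1(1-b_1)$. Let $o$
be as in Lemma \ref{lem:helly}, and keep the notation of the previous proof. We
will construct a convex body $K^*$ with
\begin{equation}\label{eq:goal}
a=\vol(K^*)\geq S(o).
\end{equation}
By Lemma \ref{lem:area} this implies $a\geq1+a\sum_ib_i^2$, that is,
$a\geq A$, which is a contradiction.

\emph{Step 1: three parallel chords.} We call $x_1$ the \emph{level} and think
of $e_1$ as pointing horizontally to the right. Put $\ell=1/(1-b_1)>1$. By (K3)
and Lemma \ref{lem:support}(i), $f_1\geq\ell$ at some positive level. Hence
$W>0$. Also $W<1$, by \eqref{eq:leq1} and $a<A$. Since
$o\in I_1(a)\cap Z_2\cap Z_3$, equation \eqref{eq:W} gives $u_1(o)=W$. Thus the
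six points
\[
w_1;\qquad v_2,\ v_3;\qquad w_3,\ w_2;\qquad v_1
\]
of $K$ lie at the levels $W-1<0<W<1$, respectively. In particular $f_1$ is
continuous at every point of $[0,W]$. We have $f_1(0)=1$ by Lemma
\ref{lem:support}(i), and $f_1(W)=1$ by the definition of $W$. So the chords of
$K$ at the levels $0$ and $W$ are exactly $[v_2,v_3]$ and $[w_3,w_2]$, with
left endpoints $v_2$ and $w_3$. By continuity there is a level $y_0\in(0,W)$ at
which the chord of $K$ is a segment $[p,q]$ with $q-p=\ell e_1$.

\emph{Step 2: the body $K^*$.} The lines $pw_3$ and $qw_2$ meet at the level
$y_0+(W-y_0)/b_1$. The lines $pv_2$ and $qv_3$ meet at the level
$y_0-y_0/b_1$. Let $K^*$ be the union of the two triangles with base $[p,q]$
and with these two intersection points as apexes. Then
\[
\vol(K^*)=\frac{\ell}{2}\cdot\frac{W}{b_1}=a.
\]
As a function of the level, the left boundary of $K$ is convex and passes
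through $v_2,p,w_3$. The right boundary is concave and passes through
$v_3,q,w_2$. It follows that $K^*$ is convex. A convex function lies above each
of its secants outside the interval of the secant, so it also follows that
\begin{equation}\label{eq:outside}
K\cap\{x_1\leq0\text{ or }x_1\geq W\}\subset K^*.
\end{equation}
In particular $K^*$ contains the six points $v_i,w_i$, and \eqref{eq:KH}
applies to $K^*$.

\emph{Step 3: the widths of $K^*$.} Since $[p,q]\subset K^*$, we have
$m_1(K^*)\geq u_1(o)/(1-b_1)$. We claim that $m_i(K^*)\geq m_i(K)$ for $i=2,3$.

The vector $d_2=w_3-v_1=w_1-v_3$ is not horizontal. Let $\psi$ be the linear
functional with $\psi(d_2)=0$ and $\psi(e_1)=1$; it is a multiple of
$\det(\,\cdot\,,d_2)$. Let $\psi_-(y)$ and $\psi_+(y)$ be the minimum and the
maximum of $\psi$ on the chord of $K$ at level $y$. Then $\psi_-$ is convex,
$\psi_+$ is concave, and
\[
\psi_-(1)\leq\psi(v_1)=\psi(w_3)=\psi_-(W),\qquad
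\psi_+(W-1)\geq\psi(w_1)=\psi(v_3)=\psi_+(0).
\]
Therefore $\psi_-(y)\geq\psi_-(W)$ for $y\leq W$, and $\psi_+(y)\leq\psi_+(0)$
for $y\geq0$. So $\psi$ attains its minimum over $K$ at a level $\geq W$ and
its maximum over $K$ at a level $\leq0$. By \eqref{eq:outside}, both are
attained at points of $K^*$. This proves $m_2(K^*)\geq m_2(K)$. The argument
for $d_3=w_2-v_1=w_1-v_2$ is the same, with left and right exchanged.

Combining these three bounds with \eqref{eq:KH} and \eqref{eq:mi} gives
$\vol(K^*)\geq S(o)$. This is \eqref{eq:goal}.
\end{proof}

\section{The general planar case}\label{sec:general}

If $T\subset Q$ and $Q\in\PP$, then monotonicity of the capacity and Theorem
\ref{thm:main} give
\begin{equation}\label{eq:enclose}
\sys(K\times T)\leq\frac{\vol(Q)}{\vol(T)}.
\end{equation}
We find a suitable $Q$ by the standard device of a largest inscribed triangle.

\begin{lemma}\label{lem:enclose}
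Every convex body $T\subset\R^2$ is contained in some $Q\in\PP$ with
$\vol(Q)\leq\frac43\vol(T)$.
\end{lemma}

\begin{proof}
Take a triangle of largest area in $T$, and scale so that this area is $1$. Let
$x_1,x_2,x_3$ be its barycentric coordinates. Replacing the $i$-th vertex by a
point $p$ gives a triangle of area $|x_i(p)|$, so $|x_i|\leq1$ on $T$. Put
$\eta_i=-\min_Tx_i\in[0,1]$ and $\eta=\eta_1+\eta_2+\eta_3$, and let
\[
Q=\{-\eta_i\leq x_i\leq1\text{ for }i=1,2,3\}.
\]
Then $T\subset Q$ and $Q\in\PP$.

The triangle $\{x_1,x_2,x_3\leq1\}$ has area $4$. On it we have
$x_i+x_j=1-x_k\geq0$, so at most one coordinate is negative. Hence $Q$ arises
from it by removing three disjoint corners of areas $(1-\eta_i)^2$, and
\[
\vol(Q)=1+2\eta-\sum_i\eta_i^2\leq1+2\eta-\frac{\eta^2}{3}
=\frac43(1+\eta)-\frac{(1-\eta)^2}{3}.
\]
For each $i$, the set $T\cap\{x_i\leq0\}$ contains a triangle of area $\eta_i$
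erected on the $i$-th side of the inscribed triangle. These three triangles and
the inscribed one have disjoint interiors. Thus $\vol(T)\geq1+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
Part (i) follows from \eqref{eq:enclose} and Lemma \ref{lem:enclose}. For (ii),
let $Q$ be a centrally symmetric hexagon, possibly a parallelogram, of least
area containing $T$. Then $Q\in\PP$, and $\delta(T)=\vol(T)/\vol(Q)$ by
Reinhardt's theorem \cite{Rei}. Now apply \eqref{eq:enclose} and the bound
$\delta(T)\geq0.8926$ of \cite{Tam}.
\end{proof}

\section{The frustum-case}\label{sec:frustum}

\begin{proof}[Proof of Theorem \ref{thm:frustum}]
Translations and the maps $\phi\times(\phi^T)^{-1}$, where $\phi$ is a linear
isomorphism of $\R^n$, preserve capacity and volume. We may therefore assume
that
\[
F=\{p\in\R^n:p_1,\dots,p_n\geq0,\ b\leq p_1+\dots+p_n\leq1\},\qquad0<b<1,
\]
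and that $\cE(K\times F)=1$. Let $e_1,\dots,e_n$ be the standard basis and
$e=e_1+\dots+e_n$. Then $h_F(e)=1$, $h_F(-e)=-b$ and $h_F(-e_i)=0$.

For every permutation $\pi$, the closed curve with consecutive edges
$e,-e_{\pi(n)},\dots,-e_{\pi(1)}$ has $\ell_F$-length $1$. By \eqref{eq:fits},
all the simplices of Lemma \ref{lem:cover} fit in $K$, so $K+\Z^n=\R^n$. In
each coset of $\Z^n$, a point of $K$ with least coordinate sum does not belong
to $K+e$. Hence $K\setminus(K+e)$ meets every coset, and
\[
\vol(K)-\vol\bigl(K\cap(K+e)\bigr)\geq1.
\]
The segment $[0,e/(1-b)]$, traversed back and forth, also has $\ell_F$-length
$1$, so it fits in $K$. Now \eqref{eq:overlap} gives $(1-b^n)\vol(K)\geq1$.
Since $\vol(F)=(1-b^n)/n!$, this is \eqref{eq:viterbo}.
\end{proof}

\section{Proof of Corollary \ref{cor:billiard}}\label{sec:corollary}

By Theorems \ref{thm:main} and \ref{thm:kappa}, we have
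$\cE(K\times T)^2\leq2\gamma\vol(K)\vol(T)$. Together with Theorem
\ref{thm:billiard}, this is (i). Under the hypothesis of (ii), every closed
curve of $\ell_T$-length less than $1$ fits in a smaller homothetic copy of
$K$, and hence in $\interior K$. So $\cE(K\times T)\geq1$, and (ii) follows.

Let $T$ be a centrally symmetric hexagon. By Theorem \ref{thm:sharp} there is a
convex body $K$ with $\cE(K\times T)=1$ and $\vol(K)=1/(2\vol(T))$. This shows
that (i) is sharp. Any three points on a closed curve of $\ell_T$-length $1$,
taken in their cyclic order, form a closed polygonal curve of length at most
$1$, so they fit in $K$ by \eqref{eq:fits}. By Helly's theorem the whole curve
fits in $K$. Thus (ii) is sharp as well. \qed

\end{document}
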